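\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\p}{P}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\title{Setting Many Deadlines to Persuade:\\ Optimal Progress Reports for General Projects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent commits to a way of reporting on a project, and a principal decides when to stop financing it. Senkov (2022) found the optimal reports for a project with two identical Poisson stages. I find them for every project in which a head start never hurts. This covers any number of stages with any rates, setbacks, networks of parallel tasks, durations with increasing hazard rates, and reflected L\'evy progress, with profit sharing and discounting. For a promising project, the agent reports only completion. Otherwise she recommends stopping exactly when a fully informed principal with a lower cost of funds would stop. With $n$ sequential stages, this gives a unique list of $n-1$ deterministic interim deadlines. For an arbitrary project this dichotomy can fail, but an agent who gains from delay still optimally stays silent until a fixed date and holds the principal to his no-information payoff.

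\medskip
\noindent\textbf{Keywords:} dynamic information design, optimal stopping, interim deadlines, multistage project.\\
\textbf{JEL Classification Numbers:} C61, D82, D83, G24.
\end{abstract}

\section{Introduction}

Research projects rarely consist of one prototype followed by one final step. A new drug goes through several trials of different lengths. A new device has components that are developed side by side, and a failed test can undo months of work. The startup (she) sees these events and the investor (he) does not. Because she benefits from being funded, she wants reporting terms that keep him investing for as long as possible.

\citet{senkov} solves this design problem for a project with two stages that arrive at the same Poisson rate. When the project is promising, the startup announces only its completion, and postpones the announcement. When it is less promising, she announces completion at once and also fixes one date at which she admits that the first stage is unfinished.

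It is unclear from that case what to expect in general. With two stages, there is one state in which abandoning the project makes sense, so a single date has to be chosen. In a richer project, the startup must choose among many kinds of bad news. She must also keep the investor from leaving at every intermediate date, although his beliefs are multidimensional and the project may move backwards.

I show that one property of the technology settles both issues. Suppose that two copies of the project face the same shocks and that one is launched earlier. I require that the earlier copy finish no later. Under this requirement the solution has a simple form. If the investor is willing to start when promised immediate news of completion, the startup gives no bad news. If he is not, she imagines an investor who sees everything but has cheaper funds, and recommends stopping when that investor would stop. She sets the imaginary cost so that the real investor just breaks even.

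The main step is to prove that an investor who accepts such a policy at the outset never wants to leave it early. I obtain this from an inequality that compares the value of the project across horizons. Its proof compares copies of the project launched at different dates and does not compute any posterior belief.

For a project with finitely many states, the policy assigns a deterministic deadline to each state. For $n$ sequential stages the deadlines are unique and follow from a backward recursion. All $n-1$ of them appear together as soon as any bad news is needed. Each is later than the investor would like, and each moves earlier as funding becomes more expensive.

Finally, I drop the head-start requirement. In the baseline specification of preferences, every optimal policy then maximizes the probability of completion among all information policies and leaves the investor no gain from the reports. An example shows that the sharper description does not extend to all projects.

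\section{Related literature}

The closest paper is \citet{senkov}. I take from it the game, the preferences, the division into four cases, the postponed disclosure policy, and the decomposition of the agent's payoff into total surplus less the principal's surplus. Its Proposition 1 concerns two stages with a common rate and no discounting. Its Proposition 4 allows profit sharing and discounting, and identifies the states in which funding stops but not the dates. Propositions \ref{prop:main} and \ref{prop:deadlines} below determine the whole policy for these preferences and for a much larger class of projects. I know of no earlier solution with more than two stages.

In the \emph{literature on dynamic information design}, delayed news about an evolving state appears in \citet{ely}, and the promise of future news of success motivates effort in \citet{es}. Silence followed by transparency is also optimal in the moral hazard model of \citet{egr}. \citet{smolin} and \citet{liu} design feedback about a fixed unknown quality. Liu stresses that only the initial participation constraint binds in his stationary environment, whereas interim constraints can bind when the receiver grows pessimistic. \citet{ksz} give a general reduction to direct recommendations and a duality method, with an extension to evolving states. Their method calls for a multiplier on the obedience constraint of each date. My contribution is to show that, for a broad class of endogenously terminated projects, the constraints at all positive dates can be dropped. Interim deadlines also arise in \citet{gt}, where the principal designs a contract for a two-stage project.

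The key lemma is related to the \emph{literature on first passage times}. \citet{bc} show that passage times of stochastically monotone chains with monotone paths have an increasing failure rate on average. Here paths need not be monotone, and the process is also stopped optimally. The weighting by survival probabilities in my proof was suggested by the decision-tree inequality of \citet{osss}, although I do not use that inequality. I also use lattice arguments in the manner of \citet{topkis}, an integration over the prize similar to the one in \citet{whittle}, and the compactness idea of \citet{baxter}. The versions I need are proved in the Appendix.

\section{The model}

\subsection{Setup}

Time is continuous and the project expires at a known date $T\in(0,\infty)$. The agent observes a finite-dimensional process $Z=(Z_t)_{t\geq0}$ of \emph{shocks}, whose paths are right-continuous with left limits. She also observes an independent uniform variable $\xi$, with which she can randomize. Let $(\F_t)$ be the right-continuous filtration generated by $\xi$ and $Z$. If it is funded long enough, the project is completed at date $\theta=\Theta(Z)\in(0,\infty]$, a stopping time of $Z$.

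An \emph{investment schedule} is an $(\F_t)$-stopping time $\tau$ with values in $[0,T]$. I write $\wedge$ and $\vee$ for minimum and maximum, and put $\bar\tau=\theta\wedge T$. For a common discount rate $r\geq0$, let
\[
A(\tau)=\E\big[e^{-r\tau}\one\{\theta\leq\tau\}\big],\qquad
B(\tau)=\E\Big[\int_0^\tau e^{-rt}dt\Big].
\]
These are the discounted probability of success and the discounted length of funding.

Funding costs the principal $c>0$ per unit of time. A completed project pays $v>0$ when funding stops, and he receives the share $\alpha\in(0,1]$. Define the \emph{cost-benefit ratio} $\kappa=c/(\alpha v)$.\footnote{\citet{senkov} also divides by the Poisson rate, which has no counterpart in a general project.} The principal's payoff, in units of $\alpha v$, and the agent's payoff are
\[
V(\tau)=A(\tau)-\kappa B(\tau),\qquad
W(\tau)=(1-\alpha)vA(\tau)+\beta cB(\tau),
\]
where $\beta\geq0$ and $(\alpha,\beta)\neq(1,0)$. The agent's flow gain from being funded after completion is
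\[
\pi=\beta c-r(1-\alpha)v.
\]
The \emph{baseline preferences} are $\alpha=\beta=1$ and $r=0$, so that $\pi>0$.

At date $0$ the agent commits to an \emph{information policy}, which I identify with the filtration $\mathcal G_t\subset\F_t$ generated by her messages. The principal then chooses a $(\mathcal G_t)$-stopping time in $[0,T]$ to maximize $V$, breaking ties in her favor. A schedule is \emph{implementable} if it is a best reply to some policy. It is \emph{optimal} if it maximizes $W$ among implementable schedules.

For $a\geq0$, let $Z^a_t=Z_{a+t}-Z_a$ and $\theta_a=a+\Theta(Z^a)$. This is the completion date of a fresh copy of the project, launched at $a$ and exposed to the same shocks from then on. Until Section \ref{sec:general}, I maintain the following assumption.

\begin{assumption}[A head start never hurts]\label{ass}
$Z$ is a L\'evy process, and $\theta\leq\theta_a$ almost surely for every $a\geq0$.
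\end{assumption}

\subsection{Discussion of assumptions}

Suppose that the states of the project are partially ordered, the initial state is the lowest one, and completion means entering an upper set. If common shocks preserve the order, Assumption \ref{ass} holds: the old copy is weakly ahead at date $a$ and stays ahead. The following projects all satisfy the assumption.

\emph{Sequential stages.} The state is $j\in\{0,\dots,n\}$. For each $j<n$, an independent Poisson clock of rate $\lambda_j>0$ moves state $j$ to $j+1$ and leaves other states alone. The rates are arbitrary. Senkov's project has $n=2$ and $\lambda_0=\lambda_1$.

\emph{Setbacks and shortcuts.} One can add clocks that move a given state down by one, reset the project to $0$, or lift all states below $j$ to $j$. Each of these maps preserves the order.

\emph{Networks of tasks.} There are finitely many tasks with precedence constraints, and all available tasks proceed in parallel. The clock of a task finishes it if its prerequisites are finished. States are sets of finished tasks, ordered by inclusion. Completion may require all tasks, a given number of them, or one of several routes.

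\emph{Increasing hazard rates.} In such a network, task $i$ may instead have a duration with any finite nondecreasing hazard rate $h_i$. Give it an independent unit-rate Poisson point process on $\mathbb R_+^2$.\footnote{Record a point $(t,y)$ as a jump of size $e^{-y}$ at date $t$ in one coordinate of $Z$.} If begun at $s$, the task ends at the first point $(t,y)$ with $t>s$ and $y\leq h_i(t-s)$. A task begun earlier ends no later, so the assumption follows by induction along the precedence order.

\emph{Gradual progress.} Progress is $Z_t-\inf_{s\leq t}Z_s$ for any real L\'evy process $Z$, such as a Brownian motion with drift. The project is completed when progress first exceeds a positive target.

In these constructions the agent sees the shocks and not only the state. The policies in Propositions \ref{prop:main}(1--2) and \ref{prop:deadlines} use only the state, so they remain optimal if she sees nothing else. The assumption excludes learning about a fixed unknown quality, which Section \ref{sec:general} allows.

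\section{No-information and full-information benchmarks}

\subsection{No-information benchmark}

A principal who receives no messages chooses a fixed date and obtains
\[
V^{NI}=\max_{t\in[0,T]}V(t)\geq0.
\]
Funding until $T$ is a best choice for him exactly when $\kappa\leq\kappa^{ND}$, where
\[
\kappa^{ND}=\inf_{0\leq t<T}\frac{A(T)-A(t)}{B(T)-B(t)}.
\]
This cutoff need not be positive.

\subsection{Full-information benchmark}

I need this benchmark for other costs and horizons as well. For $\ell\geq0$ and $t\geq0$, let
\[
V_\ell=A-\ell B,\qquad u(\ell,t)=\sup_{\tau\leq t}V_\ell(\tau),\qquad u(\ell)=u(\ell,T),
\]
where the supremum is over stopping times. A schedule is \emph{$\ell$-optimal} if it attains $u(\ell)$.

\begin{lemma}\label{lem:FI}
The supremum defining $u(\ell,t)$ is attained, and there are a smallest and a largest maximizer. If $\ell<\ell'$, every $\ell'$-optimal schedule stops no later than every $\ell$-optimal schedule. The schedule $\bar\tau$ is $0$-optimal.
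\end{lemma}

In particular, every $\ell$-optimal schedule with $\ell>0$ stops by $\theta$. Define
\[
\tilde\kappa=\frac{A(\bar\tau)}{B(\bar\tau)},\qquad
\kappa^{FI}=\sup_{\tau:\,B(\tau)>0}\frac{A(\tau)}{B(\tau)}.
\]
Then $V(\bar\tau)\geq0$ if and only if $\kappa\leq\tilde\kappa$, and $u(\kappa)>0$ if and only if $\kappa<\kappa^{FI}$. The cutoffs satisfy $\kappa^{ND}\leq A(T)/B(T)\leq\tilde\kappa\leq\kappa^{FI}$.

\section{Agent's choice of information policy}

\subsection{The structure of optimal information disclosure}

The \emph{direct policy} for a schedule $\tau$ sends a single message, ``stop'', at date $\tau$. The schedules in cases 1--3 below are implemented by their direct policies.

\begin{proposition}\label{prop:main}
Under Assumption \ref{ass}, the agent's problem has the following solution.
\begin{enumerate}
\item If $\kappa\leq\kappa^{ND}$ and $\pi>0$, she discloses nothing and is funded until $T$.
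\item If $\kappa^{ND}<\kappa\leq\tilde\kappa$ and $\pi>0$, she discloses only completion, and not before a fixed date $S^*<T$. The schedule is $S^*\vee\bar\tau$, where $S^*$ is the largest solution of $V(S\vee\bar\tau)=V^{NI}$.

If $\pi\leq0$, the schedule $\bar\tau$ is optimal for all $\kappa\leq\tilde\kappa$.
\item If $\tilde\kappa<\kappa<\kappa^{FI}$, there are a cost $\ell\in[0,\kappa)$ and an $\ell$-optimal schedule $\sigma\leq\theta$ with $V(\sigma)=0$. Any such schedule is optimal, and it stops before $\bar\tau$ with positive probability. It maximizes both $A$ and $B$ among implementable schedules, and
\begin{equation}\label{eq:value}
B(\sigma)=\min_{0\leq m<\kappa}\frac{u(m)}{\kappa-m},\qquad A(\sigma)=\kappa B(\sigma).
\end{equation}
\item If $\kappa>\kappa^{FI}$, no policy secures any funding. At $\kappa=\kappa^{FI}$, full disclosure is optimal.
\end{enumerate}
\end{proposition}

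The agent therefore never needs to combine late good news with bad news. Given $\kappa$, her preferences matter only through the sign of $\pi$, and in case 3 they do not matter at all. I call the number $\ell$ in case 3 the \emph{shadow cost}.

\subsection{Agent's problem}

The principal can disobey a direct policy by leaving early or by staying on. The following conditions rule out these two deviations:
\begin{align}
V(\tau\wedge t)&\leq V(\tau)\quad\text{for all }t\in[0,T],\tag{O1}\label{O1}\\
V(\rho)&\leq V(\tau)\quad\text{for all schedules }\rho\geq\tau.\tag{O2}\label{O2}
\end{align}
The next lemma is a version of the usual reduction to recommendations \citep[cf.][]{senkov,ksz}. It does not use Assumption \ref{ass}.

\begin{lemma}\label{lem:obed}
Every implementable $\tau$ satisfies \eqref{O1} and $V(\tau)\geq V^{NI}$. A schedule satisfying \eqref{O1} and \eqref{O2} is implemented by its direct policy.
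\end{lemma}

The difficulty is the continuum of constraints in \eqref{O1}. The following inequality removes it.

\begin{lemma}\label{lem:key}
Under Assumption \ref{ass}, for every $\ell\geq0$, every schedule $\sigma\leq\theta$ and every $t\in[0,T]$,
\begin{equation}\label{eq:key}
u(\ell,t)\,B(\sigma)\leq u(\ell,T)\,B(\sigma\wedge t).
\end{equation}
\end{lemma}

In words, the share of the project's value that can be earned by date $t$ is at most the share of expected spending that occurs by $t$.

To see the idea, attach to each time window a fresh copy of the project, managed by a fully informed principal who must finish within that window. If the copy succeeds in one window, the copy attached to any larger window succeeds too, even though both managers are free to give up. Now slide a window of length $t$ from $[0,t]$ to $[t,2t]$. When the first window fails and the last succeeds, failure turns into success somewhere on the way. At that position, a slightly longer window succeeds where the window of length $t$ fails. Counting these events bounds from below the rate at which the probability of success grows with the horizon. Integrating over the size of the prize turns this bound into \eqref{eq:key}.

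\begin{lemma}\label{lem:slack}
Under Assumption \ref{ass}, let $\sigma\leq\theta$ be $\ell$-optimal for some $\ell\in[0,\kappa]$. If $V(\sigma)\geq0$, then $\sigma$ satisfies \eqref{O1} and \eqref{O2}.
\end{lemma}

\subsection{Postponed disclosure of project completion}

With discounting, the appropriate measure of total surplus is
\[
C(\tau)=A(\tau)+rB(\tau)=1-\E\big[e^{-r\tau}\one\{\tau<\theta\}\big].
\]
It is nondecreasing in $\tau$, satisfies $C(\tau)=C(\tau\wedge\theta)$, and equals the probability of completion when $r=0$. The payoffs can be written as
\begin{equation}\label{eq:surplus}
V=C-(\kappa+r)B,\qquad
W=(1-\alpha)vC+\pi B=\gamma C-\frac{\pi}{\kappa+r}V,
\end{equation}
where $\gamma=[(1-\alpha)v\kappa+\beta c]/(\kappa+r)>0$. An agent with $\pi>0$ thus wants $C$ high and $V$ low. An initial period of silence brings $V$ down to its lower bound without reducing $C$. This holds with or without Assumption \ref{ass}.

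\begin{lemma}\label{lem:postpone}
Let $\sigma$ satisfy \eqref{O1} and \eqref{O2}. The equation $V(S\vee\sigma)=V^{NI}$ has a largest solution $S^*\in[0,T]$, and $S^*\vee\sigma$ satisfies \eqref{O1}.
\end{lemma}

When $\kappa\leq\tilde\kappa$, Lemma \ref{lem:slack} allows the choice $\sigma=\bar\tau$, which has the highest possible surplus. This gives the first two cases of Proposition \ref{prop:main}.

\subsection{Immediate disclosure of completion and interim deadlines}

I now make case 3 explicit. A \emph{finite-state project} is one whose progress $x_t$ is a right-continuous, time-homogeneous Markov chain with respect to $(\F_t)$ on a finite set $X\cup\{*\}$. The initial state $x_0\in X$ is fixed, and $\theta$ is the hitting time of the absorbing state $*$. A vector $S\in[0,T]^X$ defines the \emph{deadline schedule}
\[
\sigma_S=\theta\wedge\inf\{t<\theta:\ t\geq S_{x_t}\}.
\]
Funding stops at completion, or as soon as the project is in a state whose deadline has arrived.

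For sequential stages, the deadlines come from a recursion in the remaining time $s$. Given $\ell$, put $w_n\equiv1$ and, for $j=n-1,\dots,0$,
\begin{equation}\label{eq:rec}
\begin{aligned}
w_j(s)&=\int_0^s e^{-(\lambda_j+r)z}\big[\lambda_jw_{j+1}(s-z)-\ell\big]^+dz,\\
d_j(\ell)&=\inf\{s\geq0:\ \lambda_jw_{j+1}(s)>\ell\}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:deadlines}
\mbox{}
\begin{itemize}
\item[(a)] For a finite-state project satisfying Assumption \ref{ass} and any $\kappa\in(\tilde\kappa,\kappa^{FI})$, some deadline schedule is optimal.
\item[(b)] For $n\geq2$ sequential stages with arbitrary rates, $\kappa^{ND}<\tilde\kappa<\kappa^{FI}$. For $\kappa\in(\tilde\kappa,\kappa^{FI})$, the optimal schedule is unique. It is $\sigma_S$ with $S_j=T-d_j(\ell)$, where $\ell$ is the unique number in $(0,\kappa)$ for which $V(\sigma_S)=0$. Moreover,
\[
0<S_0<S_1<\dots<S_{n-2}<S_{n-1}=T.
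\]
For $j\leq n-2$, the deadline $S_j$ is strictly decreasing in $\kappa$ and strictly later than the principal's preferred deadline $T-d_j(\kappa)$.
\end{itemize}
\end{proposition}

For example, let $r=0$ and let all rates equal one. The last two interim deadlines are then given by
\[
e^{-d_{n-2}}=\frac{1-2\ell}{1-\ell},\qquad
(1+d_{n-3}-d_{n-2})\,e^{-d_{n-3}}=\frac{1-3\ell}{1-\ell},\qquad d_{n-3}>d_{n-2}.
\]
One might expect the agent to concede deadlines one by one as the project becomes less attractive. Part (b) shows that she introduces all of them at once. Close to $T$, a project with two or more stages left has almost no chance of success per unit of spending. Abandoning it is therefore a cheap way to reward the principal, whichever stage it has reached.

\section{General projects}\label{sec:general}

I now drop Assumption \ref{ass}. The process $Z$ is arbitrary, so the technology may change over time and the agent may learn that the project is infeasible.

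\begin{proposition}\label{prop:general}
Consider any project and let $\pi>0$.
\begin{itemize}
\item[(a)] An optimal schedule exists. An implementable schedule is optimal if and only if it maximizes $C$ among implementable schedules and gives the principal exactly $V^{NI}$.
\item[(b)] Some optimal schedule has the form $S^*\vee\sigma$, with $S^*$ deterministic and $\sigma\leq\theta$, and is implemented by its direct policy.
\item[(c)] Some optimal schedule satisfies $\tau\geq\bar\tau$ if and only if $\bar\tau$ satisfies \eqref{O1}. In that case one can take $\sigma=\bar\tau$ in (b).
\end{itemize}
\end{proposition}

Under the baseline preferences the agent has no stake in success. Even so, her policy completes the project with the highest probability $C^*$ that any policy can achieve, and her expected length of funding is $(C^*-V^{NI})/\kappa$.

Proposition \ref{prop:general} does not give an explicit abandonment rule when $\bar\tau$ violates \eqref{O1}. The description in Proposition \ref{prop:main} can then fail, even if a head start never hurts \emph{in distribution}.

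\begin{example}
Take the baseline preferences, $T=3$ and $\kappa=1/4$. The agent observes only completion. Its hazard rate is $1/10$ on $[2j,2j+1)$ and $1$ on $[2j+1,2j+2)$, for $j=0,1,\dots$ Among intervals of a given length, the one starting at $0$ has the least cumulative hazard. Hence $\p(\theta>a+t\mid\theta>a)\leq\p(\theta>t)$ for all $a$ and $t$.

For any schedule,
\[
V(\tau)-V(\tau\wedge2)=\tfrac1{10}\E(\tau\wedge\theta-2)^+-\tfrac14\E(\tau-2)^+,
\]
so \eqref{O1} forces $\tau\leq2$. The density of $\theta$ is below $1/4$ on $(0,1)$ and $(2,3)$, and is at least $e^{-1.1}>1/4$ on $(1,2)$. Since $V(2)=\frac12-e^{-1.1}>0$, an uninformed principal stops at date $2$. The unique optimal schedule is therefore $\tau\equiv2$. It satisfies neither $\tau\geq\bar\tau$ nor $\tau\leq\theta$, so it falls under none of the cases of Proposition \ref{prop:main}.
\end{example}

\section{Conclusion}

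The choice between postponed good news and interim deadlines does not depend on having two stages, equal rates, or irreversible progress. It is enough that a head start never hurts. The principal's initial participation constraint then implies his later ones for every policy based on a lower cost of funds, and the design problem reduces to ordinary optimal stopping with one parameter to adjust. An explicit abandonment rule for projects that violate the assumption, and the case of unequal discount rates, are not settled here.

\begin{thebibliography}{99}
\bibitem[Baxter and Chacon(1977)]{baxter} Baxter, J. R. and Chacon, R. V. (1977). Compactness of stopping times. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 40:169--181.
\bibitem[Brown and Chaganty(1983)]{bc} Brown, M. and Chaganty, N. R. (1983). On the first passage time distribution for a class of Markov chains. \emph{Annals of Probability}, 11(4):1000--1008.
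\bibitem[Ely(2017)]{ely} Ely, J. C. (2017). Beeps. \emph{American Economic Review}, 107(1):31--53.
\bibitem[Ely et~al.(2025)]{egr} Ely, J. C., Georgiadis, G., and Rayo, L. (2025). Feedback design in dynamic moral hazard. \emph{Econometrica}, 93(2).
\bibitem[Ely and Szydlowski(2020)]{es} Ely, J. C. and Szydlowski, M. (2020). Moving the goalposts. \emph{Journal of Political Economy}, 128(2):468--506.
\bibitem[Green and Taylor(2016)]{gt} Green, B. and Taylor, C. R. (2016). Breakthroughs, deadlines, and self-reported progress: Contracting for multistage projects. \emph{American Economic Review}, 106(12):3660--3699.
\bibitem[Koh et~al.(2024)]{ksz} Koh, A., Sanguanmoo, S., and Zhong, W. (2024). Persuasion and optimal stopping. arXiv:2406.12278.
\bibitem[Liu(2021)]{liu} Liu, C. (2021). Motivating effort with information about future rewards. arXiv:2110.05643, revised December 2025.
\bibitem[O'Donnell et~al.(2005)]{osss} O'Donnell, R., Saks, M., Schramm, O., and Servedio, R. A. (2005). Every decision tree has an influential variable. \emph{Proceedings of the 46th IEEE Symposium on Foundations of Computer Science}, 31--39.
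\bibitem[Senkov(2022)]{senkov} Senkov, M. (2022). Setting interim deadlines to persuade. arXiv:2210.08294.
\bibitem[Smolin(2021)]{smolin} Smolin, A. (2021). Dynamic evaluation design. \emph{American Economic Journal: Microeconomics}, 13(4):300--331.
\bibitem[Topkis(1978)]{topkis} Topkis, D. M. (1978). Minimizing a submodular function on a lattice. \emph{Operations Research}, 26(2):305--321.
\bibitem[Whittle(1980)]{whittle} Whittle, P. (1980). Multi-armed bandits and the Gittins index. \emph{Journal of the Royal Statistical Society B}, 42(2):143--149.
\end{thebibliography}

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Notational conventions}

Relations between random variables or events, and uniqueness of schedules, hold up to null sets. I write $y^+=y\vee0$ and $y^-=(-y)^+$. Three elementary facts are used throughout.

\emph{Modularity.} Each $U\in\{A,B,V_\ell\}$ satisfies
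\[
U(\tau)+U(\rho)=U(\tau\wedge\rho)+U(\tau\vee\rho),
\]
because the identity holds path by path.

\emph{Semicontinuity.} The map $s\mapsto e^{-rs}\one\{\theta\leq s\}$ is bounded, right-continuous and upper semicontinuous. Thus, if uniformly bounded stopping times $\tau_i$ converge to $\tau$, then $B(\tau_i)\to B(\tau)$ and $\limsup_i A(\tau_i)\leq A(\tau)$. If $\tau_i\downarrow\tau$, then $A(\tau_i)\to A(\tau)$.

\emph{Mixing.} By splitting the range of $\xi$ into intervals and rescaling, any finite lottery over schedules can be realized as a schedule. Its payoffs are the corresponding averages.

\subsection{Proofs}

The proofs follow the order of the statements. No lemma relies on a proposition.

\begin{proof}[Proof of Lemma \ref{lem:FI}]
Call $u(\ell,t)-V_\ell(\tau)$ the loss of $\tau\leq t$. By modularity, the losses of $\tau\vee\rho$ and $\tau\wedge\rho$ are each at most the sum of the losses of $\tau$ and $\rho$. Choose $\tau_i$ with loss at most $2^{-i}$. By semicontinuity, $\sup_{j\geq i}\tau_j$ has loss at most $2^{1-i}$, and the decreasing limit of these stopping times has loss zero.

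For the same reasons, the maximizers are closed under countable infima and suprema. Take a sequence of maximizers along which $B$ tends to its infimum over all maximizers. The infimum of this sequence is a maximizer with the least $B$. It is the smallest maximizer, since otherwise its minimum with another maximizer would have a lower $B$. The largest maximizer is obtained symmetrically.

Let $\tau$ be $\ell$-optimal and $\tau'$ be $\ell'$-optimal, with $\ell<\ell'$. Put
\[
\Delta_A=A(\tau\vee\tau')-A(\tau)=A(\tau')-A(\tau\wedge\tau'),
\]
and define $\Delta_B\geq0$ in the same way. Optimality gives $\ell'\Delta_B\leq\Delta_A\leq\ell\Delta_B$. Hence $\Delta_B=0$ and $\tau'\leq\tau$. Finally, $\bar\tau$ maximizes $e^{-r\tau}\one\{\theta\leq\tau\}$ on every path.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Cases 1 and 2.} Let $\kappa\leq\tilde\kappa$. The schedule $\bar\tau$ is $0$-optimal and $V(\bar\tau)\geq0$. By Lemma \ref{lem:slack}, it satisfies \eqref{O1} and \eqref{O2}.

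Suppose $\pi\leq0$. For every schedule $\tau$, \eqref{eq:surplus} gives $W(\tau)\leq W(\tau\wedge\theta)$. Both $A$ and $B$ weakly rise from $\tau\wedge\theta$ to $\bar\tau$. Hence $\bar\tau$ is optimal.

Suppose $\pi>0$. By Lemma \ref{lem:postpone}, $\tau=S^*\vee\bar\tau$ satisfies \eqref{O1} and $V(\tau)=V^{NI}$. It maximizes $C$ over all schedules, so \eqref{O2} follows from $V=C-(\kappa+r)B$. By Lemma \ref{lem:obed}, it is implementable and minimizes $V$ among implementable schedules. It is therefore optimal by \eqref{eq:surplus}. Further, $S^*=T$ exactly when $V(T)=V^{NI}$, that is, when $\kappa\leq\kappa^{ND}$.

\emph{Case 3: existence.} For each $m\in[0,\kappa]$ choose an $m$-optimal schedule $\tau_m$, with $\tau_0=\bar\tau$. Then $V(\tau_0)<0$, whereas
\[
V(\tau_m)=u(m)-(\kappa-m)B(\tau_m)\geq u(\kappa)-(\kappa-m)T>0
\]
for $m$ close to $\kappa$. Hence $\ell=\sup\{m:V(\tau_m)<0\}$ lies in $[0,\kappa)$.

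Take a nondecreasing sequence of costs tending to $\ell$ along which $V(\tau_m)<0$, and a decreasing sequence tending to $\ell$ along which $V(\tau_m)\geq0$. By Lemma \ref{lem:FI}, the corresponding schedules converge monotonically to schedules $\sigma',\sigma''\leq\theta$. The function $u$ is Lipschitz, so semicontinuity shows that both limits are $\ell$-optimal. Since $B$ converges along both sequences, the equality in the last display gives $V(\sigma')\leq0\leq V(\sigma'')$. A suitable mixture of $\sigma'$ and $\sigma''$ is $\ell$-optimal and has $V=0$.

\emph{Case 3: optimality.} Let $\sigma\leq\theta$ be any $\ell$-optimal schedule with $\ell\in[0,\kappa)$ and $V(\sigma)=0$. It is implementable by Lemmas \ref{lem:obed} and \ref{lem:slack}. Every implementable $\tau$ satisfies
\begin{equation}\label{eq:dual}
\kappa B(\tau)\leq A(\tau)\leq u(m)+mB(\tau)\qquad\text{for all }m\in[0,\kappa).
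\end{equation}
Thus $B(\tau)\leq u(m)/(\kappa-m)$, with equality for $\tau=\sigma$ and $m=\ell$. This proves \eqref{eq:value} and $B(\tau)\leq B(\sigma)$. Also $A(\tau)\leq u(\ell)+\ell B(\sigma)=A(\sigma)$. Hence $\sigma$ is optimal. It differs from $\bar\tau$ with positive probability because $V(\bar\tau)<0$.

\emph{Case 4.} If $\kappa>\kappa^{FI}$, then $V(\tau)\geq0$ forces $\tau=0$. If $\kappa=\kappa^{FI}$, every implementable schedule has $V=0=u(\kappa)$, so it is $\kappa$-optimal and has $A=\kappa B$. The largest $\kappa$-optimal schedule therefore maximizes both $A$ and $B$, and full disclosure implements it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:obed}]
A principal who can use $\tau$ can also use $\tau\wedge t$ and $t$. This gives the first claim.

For the second, let $\mathcal G_s$ be generated by the events $\{\tau\leq z\}$, $z\leq s$, and let $\rho\leq T$ be a $(\mathcal G_s)$-stopping time. Every event in $\mathcal G_s$ either contains $\{\tau>s\}$ or is disjoint from it. Let $I$ be the set of $s\in[0,T]$ with $\{\tau>s\}\subset\{\rho\leq s\}$. It contains $T$; put $t=\inf I$.

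For $s<t$, $\tau>s$ implies $\rho>s$. Hence $\rho\geq\tau\wedge t$. On $\{\tau>t\}$ we have $\rho\leq s$ for every $s\in I$ below $\tau$, so $\rho\leq t$ there. Thus $\rho\wedge\tau=t\wedge\tau$. By modularity, \eqref{O1} and \eqref{O2},
\[
V(\rho)=V(\tau\wedge t)+V(\rho\vee\tau)-V(\tau)\leq V(\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
The claim is trivial if $t=0$ or $\sigma=0$, so exclude these cases. Steps 1--4 assume $r=0$. By stationarity, Assumption \ref{ass} gives $\theta_{a'}\leq\theta_a$ whenever $a'\leq a$.

\medskip
\emph{Step 1: the problem in a window.} Fix a cost $m>0$. For $0\leq a\leq b$, consider maximizing
\[
J_a(\rho)=\p(\theta_a\leq\rho)-m\E[\rho-a]
\]
over stopping times with values in $[a,b]$. Here $b$ may exceed $T$.

The proof of Lemma \ref{lem:FI}, applied to stopping times of $Z$ alone, gives a smallest maximizer $R_s(Z)$ among them for the window $[0,s]$. Now take any stopping time $\rho$ with values in $[a,b]$ and freeze $\xi$ and the path of $Z$ up to $a$. Then $\rho-a$ becomes a stopping time of $Z^a$. The process $Z^a$ has the law of $Z$ and is independent of $\F_a$. By Fubini's theorem, the value of the window is $u(m,b-a)$, and $\rho$ is a maximizer only if almost all its frozen versions are. Hence
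\[
\rho_{a,b}=a+R_{b-a}(Z^a)
\]
is the smallest maximizer for $[a,b]$. Define the success event
\[
H_{a,b}=\{\theta_a\leq\rho_{a,b}\}.
\]
It depends only on $Z^a$. Its probability depends only on $m$ and $b-a$, and I denote it by $p_m(b-a)$.

\medskip
\emph{Step 2: enlarging the window preserves success.} I claim that
\begin{equation}\label{eq:nested}
H_{a,b}\subset H_{a',b'}\qquad\text{whenever }0\leq a'\leq a\leq b\leq b'.
\end{equation}
If $u(m,b-a)=0$, then $\rho_{a,b}=a<\theta_a$ and $H_{a,b}$ is null. So suppose $u(m,b-a)>0$. Write $\rho=\rho_{a,b}$ and $\rho'=\rho_{a',b'}$. Let $F=\{\rho'<\theta_{a'}\}$ be the event that the larger window fails.

First, $\rho'>a$ on $F$. Suppose not, and fix $\varepsilon>0$ with $m\varepsilon<u(m,b-a)$. For some $s\in[a',a]$, the event $G=F\cap\{s-\varepsilon<\rho'\leq s\}$ has positive probability. It belongs to $\F_s\cap\F_{\rho'}$. Replacing $\rho'$ by $\rho_{s,s+b-a}$ on $G$ gives a stopping time with values in $[a',b']$. Since $\theta_{a'}\leq\theta_s$ and $G$ is independent of $Z^s$, this raises $J_{a'}$ by at least
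\[
\p(G)\,[u(m,b-a)-m\varepsilon]>0,
\]
a contradiction.

Next let $D=F\cap\{a\leq\rho'<\rho\}$, which belongs to $\F_\rho\cap\F_{\rho'}$. Replacing $\rho'$ by $\rho$ on $D$ is feasible in the larger window and cannot be profitable. Therefore
\[
\p(D\cap\{\theta_a\leq\rho\})\leq\p(D\cap\{\theta_{a'}\leq\rho\})\leq m\E[(\rho-\rho')\one_D].
\]
It follows that replacing $\rho$ by $\rho'$ on $D$, which is feasible in the smaller window, does not reduce $J_a$. As $\rho$ is the smallest maximizer, $D$ is null. On $F$ we thus have $\rho\leq\rho'<\theta_{a'}\leq\theta_a$. This proves \eqref{eq:nested}. In particular, $p_m$ is nondecreasing.

\medskip
\emph{Step 3: sliding the window.} Fix an integer $M\geq2$ and put
\[
\delta=T/M,\qquad Q_j=\p(\sigma>j\delta),\qquad L_k=\sum_{j=0}^{k-1}Q_j,\qquad P_k=p_m(k\delta).
\]
Note that $L_k>0$ for $k\geq1$. Fix $1\leq k<M$ and write
\[
H^j=H_{j\delta,(j+k)\delta},\qquad K^j=H_{j\delta,(j+k+1)\delta}.
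\]
By \eqref{eq:nested}, $K^j\supset H^j\cup H^{j+1}$.

On $\{\sigma>k\delta\}$ we have $\theta>k\delta$, so $H^0$ does not occur. If $H^k$ does occur, there is some $j<k$ for which $H^{j+1}$ occurs and $H^j$ does not. Consequently,
\[
\{\sigma>k\delta\}\cap H^k\ \subset\ \bigcup_{j=0}^{k-1}\Big(\{\sigma>j\delta\}\cap(K^j\setminus H^j)\Big).
\]
The event $H^k$ is independent of $\F_{k\delta}$ and has probability $P_k$. The event $K^j\setminus H^j$ is independent of $\F_{j\delta}$ and has probability $P_{k+1}-P_k$. Taking probabilities gives
\[
Q_kP_k\leq L_k(P_{k+1}-P_k),\qquad\text{that is,}\qquad \frac{P_k}{L_k}\leq\frac{P_{k+1}}{L_{k+1}}.
\]
With $k=\lceil t/\delta\rceil$, it follows that $p_m(t)\leq P_k\leq p_m(T)L_k/L_M$. As $M\to\infty$, the Riemann sums $\delta L_k$ and $\delta L_M$ tend to $\E[\sigma\wedge t]$ and $\E[\sigma]$. Hence
\begin{equation}\label{eq:prob}
p_m(t)\,B(\sigma)\leq p_m(T)\,B(\sigma\wedge t)\qquad\text{for every }m>0.
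\end{equation}

\medskip
\emph{Step 4: from probabilities to values.} Let $\ell>0$ and $s\geq0$. The function
\[
\phi(y)=\max_{\rho\leq s}\{y\p(\theta\leq\rho)-\ell\E[\rho]\},\qquad y\in[0,1],
\]
is convex and Lipschitz, with $\phi(0)=0$ and $\phi(1)=u(\ell,s)$. For $y>0$ its maximizers are those of Step 1 with cost $\ell/y$, so $p_{\ell/y}(s)$ is a subgradient at $y$. Thus
\[
u(\ell,s)=\int_0^1p_{\ell/y}(s)\,dy.
\]
Integrating \eqref{eq:prob} with $m=\ell/y$ and $\sigma$ held fixed proves \eqref{eq:key}. The case $\ell=0$ follows by continuity.

\medskip
\emph{Step 5: discounting.} Let $r>0$. Add to $Z$ an independent Poisson coordinate of rate $r$, with first jump at $\zeta$. The auxiliary project with completion date $\hat\theta=\theta\wedge\zeta$ satisfies Assumption \ref{ass}. Evaluate it without discounting and mark its payoffs with hats. For any bounded stopping time $\tau$ of the original filtration,
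\[
\hat A(\tau\wedge\zeta)=1-\p(\tau<\theta,\ \tau<\zeta)=C(\tau),\qquad
\hat B(\tau\wedge\zeta)=B(\tau).
\]
Hence $\hat V_{\ell+r}(\tau\wedge\zeta)=V_\ell(\tau)$.

Conversely, let $\rho\leq s$ be an auxiliary stopping time. Evaluating it on the path whose added coordinate is identically zero defines an original stopping time $\tau\leq s$. That path agrees with the true one before $\zeta$, so $\rho\wedge\zeta=\tau\wedge\zeta$. Continuing past $\zeta$ only adds cost. Therefore $\hat u(\ell+r,s)=u(\ell,s)$ for all $s$. The undiscounted inequality for the auxiliary project, with cost $\ell+r$ and schedule $\sigma\wedge\zeta\leq\hat\theta$, is now exactly \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slack}]
Condition \eqref{O1} is trivial if $\sigma=0$. Otherwise put $\eta=B(\sigma\wedge t)/B(\sigma)\in[0,1]$. By Lemma \ref{lem:key},
\begin{align*}
V(\sigma\wedge t)&\leq u(\ell,t)-(\kappa-\ell)B(\sigma\wedge t)\\
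&\leq\eta\,[u(\ell)-(\kappa-\ell)B(\sigma)]=\eta V(\sigma)\leq V(\sigma).
\end{align*}
For $\rho\geq\sigma$, we have $V(\rho)-V(\sigma)\leq V_\ell(\rho)-V_\ell(\sigma)\leq0$, which is \eqref{O2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:postpone}]
The function $f(S)=V(S\vee\sigma)$ is upper semicontinuous and right-continuous. Lemma \ref{lem:obed} gives $f(0)\geq V^{NI}$, and $f(T)=V(T)\leq V^{NI}$. So there is a largest $S^*$ with $f(S^*)\geq V^{NI}$. Equality holds there, by right-continuity if $S^*<T$ and directly if $S^*=T$.

Let $\tau=S^*\vee\sigma$. For $t<S^*$, we have $V(\tau\wedge t)=V(t)\leq V^{NI}=V(\tau)$. For $t\geq S^*$, we have $\tau\vee t=\sigma\vee t$, and modularity gives
\[
V(\tau)-V(\tau\wedge t)=V(\sigma\vee t)-V(t)=V(\sigma)-V(\sigma\wedge t)\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deadlines}]
\emph{The full-information problem.} Fix any $\ell\geq0$. Let $q_{xy}$ be the transition rates and $q_x=\sum_{y\neq x}q_{xy}$. Put $w_*\equiv1$ and consider, for $x\in X$, the system
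\[
w_x(s)=\int_0^se^{-(q_x+r)z}g_x(s-z)^+dz,\qquad
g_x(s)=\sum_{y\neq x}q_{xy}w_y(s)-\ell.
\]
This is a Volterra system with a Lipschitz nonlinearity, so successive approximation from zero converges to its unique continuous solution. Each approximation is nonnegative and nondecreasing. Hence so is $w_x$, and $g_x$ is nondecreasing. Also $w_x'=g_x^+-(q_x+r)w_x$ and $w_x(0)=0$.

Before $\theta$, the process $e^{-rt}w_{x_t}(T-t)-\ell\int_0^te^{-rz}dz$ therefore has drift $-e^{-rt}g_{x_t}(T-t)^-$. For any schedule $\tau\leq\theta$, Dynkin's formula gives
\begin{equation}\label{eq:verify}
\begin{aligned}
w_{x_0}(T)-V_\ell(\tau)={}&\E\big[e^{-r\tau}w_{x_\tau}(T-\tau)\one\{\tau<\theta\}\big]\\
&+\E\Big[\int_0^\tau e^{-rt}g_{x_t}(T-t)^-dt\Big].
\end{aligned}
\end{equation}
Both terms on the right are nonnegative. With $\inf\emptyset=\infty$, define
\begin{align*}
\underline d_x&=\inf\{s\geq0:g_x(s)\geq0\},& \overline S_x&=(T-\underline d_x)^+,\\
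\overline d_x&=\inf\{s\geq0:g_x(s)>0\},& \underline S_x&=(T-\overline d_x)^+.
\end{align*}
Note that $w_x(s)=0$ if and only if $s\leq\overline d_x$. If $\underline S\leq S\leq\overline S$, both terms in \eqref{eq:verify} vanish for $\tau=\sigma_S$. Continuing after $\theta$ never raises $V_\ell$, so each such $\sigma_S$ is $\ell$-optimal and $u(\ell)=w_{x_0}(T)$.

Conversely, both terms vanish for any $\ell$-optimal $\tau\leq\theta$. The first gives $\tau\geq\underline S_{x_\tau}$ on $\{\tau<\theta\}$. On $\{\tau>\sigma_{\overline S}\}$, the integrand of the second is positive on an interval just after $\sigma_{\overline S}$, so this event is null. Thus
\begin{equation}\label{eq:sandwich}
\sigma_{\underline S}\leq\tau\leq\sigma_{\overline S}.
\end{equation}

\emph{Part (a).} Take $\ell$ and $\sigma$ from case 3 of Proposition \ref{prop:main}. By \eqref{eq:sandwich}, $B(\sigma)$ lies between $B(\sigma_{\underline S})$ and $B(\sigma_{\overline S})$. For fixed $S$, the chain almost surely jumps finitely often in $[0,T]$ and never at one of the dates $S_x$. On such paths $\sigma_{S'}\to\sigma_S$ as $S'\to S$. So $B(\sigma_S)$ is continuous in $S$, and some $S$ on the segment from $\underline S$ to $\overline S$ has $B(\sigma_S)=B(\sigma)$. This schedule is $\ell$-optimal, so $V(\sigma_S)=V(\sigma)=0$. It is optimal by Proposition \ref{prop:main}.

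\emph{Part (b): the cutoffs.} The system now reduces to \eqref{eq:rec}, with $g_j=\lambda_jw_{j+1}-\ell$. Since $\p(\theta<T)>0$, we have $\kappa^{ND}\leq A(T)/B(T)<\tilde\kappa$. At any positive cost, $g_0(0)<0$ because $n\geq2$. Then $\overline S_0<T$, and \eqref{eq:sandwich} shows that $\bar\tau$ is not optimal at that cost. In particular, $u(\tilde\kappa)>V_{\tilde\kappa}(\bar\tau)=0$, so $\tilde\kappa<\kappa^{FI}$.

\emph{Part (b): the deadlines.} Let $0<\ell<\kappa^{FI}$. Then $w_0(T)>0$, which by \eqref{eq:rec} requires $w_j(T)>0$ for all $j$. Hence every $d_j<T$ and $\lambda_{n-1}>\ell$. It follows that $\underline d_{n-1}=\overline d_{n-1}=0$ and that $w_{n-1}$ is strictly increasing.

Suppose $w_{j+1}$ vanishes on $[0,d_{j+1}]$ and increases strictly afterwards. Then $g_j$ equals $-\ell$ on that interval and increases strictly afterwards. So $\underline d_j=\overline d_j=d_j>d_{j+1}$, and $w_j$ vanishes on $[0,d_j]$ and increases strictly afterwards. By backward induction, the deadlines are ordered as claimed. By \eqref{eq:sandwich}, the $\ell$-optimal schedule is unique.

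Raising $\ell$ weakly lowers each $w_j$ and strictly lowers each $g_j$. Hence $d_j(\ell)$ is strictly increasing on $(0,\kappa^{FI})$ for $j\leq n-2$.

\emph{Part (b): uniqueness and comparative statics.} At cost zero, $g_j(s)>0$ for all $j$ and $s>0$. By \eqref{eq:sandwich}, $\bar\tau$ is then the only $0$-optimal schedule that stops by $\theta$. As $V(\bar\tau)<0$, the shadow cost $\ell$ of Proposition \ref{prop:main} is positive. Let $\sigma$ be the $\ell$-optimal schedule.

An optimal $\tau$ must have $A(\tau)=A(\sigma)$ or $B(\tau)=B(\sigma)$, because $\sigma$ maximizes both. Since $\ell>0$, \eqref{eq:dual} with $m=\ell$ shows that each of these equalities implies the other. So $\tau$ is $\ell$-optimal, and $\tau=\sigma$. Different costs give different schedules, so $\ell$ is unique as well. From $\ell<\kappa$ we get $S_j>T-d_j(\kappa)$ for $j\leq n-2$.

Finally, let $\kappa_1<\kappa_2$ lie in $(\tilde\kappa,\kappa^{FI})$, with shadow costs $\ell_1,\ell_2$ and optimal schedules $\sigma_1,\sigma_2$. By \eqref{eq:value},
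\[
B(\sigma_2)\leq\frac{u(\ell_1)}{\kappa_2-\ell_1}<\frac{u(\ell_1)}{\kappa_1-\ell_1}=B(\sigma_1).
\]
Hence $\ell_2>\ell_1$, and every interim deadline is strictly earlier at $\kappa_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Let $\mathcal O$ be the set of schedules satisfying \eqref{O1}. It contains $0$ and every implementable schedule, and it is closed under mixing. Put $C^*=\sup_{\mathcal O}C$. We have
\[
V(\tau)-V(\tau\wedge t)=C(\tau)-C(\tau\wedge t)-(\kappa+r)\int_t^Te^{-rs}\p(\tau>s)\,ds.
\]
Replacing $\tau$ by $\tau\wedge\theta$ leaves both $C$ terms unchanged and weakly lowers the integral. Thus $\tau\in\mathcal O$ implies $\tau\wedge\theta\in\mathcal O$.

\emph{Step 1: $C^*$ is attained.} Choose $\sigma_i\in\mathcal O$ with $\sigma_i\leq\theta$ and $C(\sigma_i)\to C^*$. Let $Y^i_t=\p(\sigma_i>t\mid Z)$, obtained by integrating out $\xi$. Let $\nu$ be a probability measure on the nonnegative rationals that charges each of them. The sequence $(Y^i)$ is bounded in $L^2(\p\otimes\nu)$. By weak compactness and Mazur's lemma, finite convex combinations of its tails converge in norm, and a subsequence of them converges almost everywhere. These combinations correspond to mixtures of the $\sigma_i$. We may therefore assume that, almost surely, $Y^i_q$ converges for every rational $q\geq0$.

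Define
\[
Y_t=\sup_{q>t,\ q\in\mathbb Q}\ \limsup_iY^i_q,\qquad \sigma=\inf\{t\geq0:Y_t\leq\xi\}.
\]
The process $Y$ is adapted, nonincreasing and right-continuous, and it vanishes from $\bar\tau$ on. So $\sigma\leq\theta$ is a schedule with $\p(\sigma>t\mid Z)=Y_t$. Conditionally on $Z$, the $\sigma_i$ converge to $\sigma$ in distribution.

Both $C(\tau)$ and $V(\tau)-V(\tau\wedge t)=V(\tau\vee t)-V(t)$ are expectations of bounded functions that, for fixed $Z$, are upper semicontinuous in the stopping date. The portmanteau theorem and Fatou's lemma give $\sigma\in\mathcal O$ and $C(\sigma)=C^*$.

\emph{Step 2: every $\tau\in\mathcal O$ with $C(\tau)=C^*$ satisfies \eqref{O2}.} The existence argument in Lemma \ref{lem:FI} gives a maximizer $\hat\tau$ of $V$ among schedules that stop no earlier than $\tau$. By modularity and \eqref{O1} for $\tau$,
\[
V(\hat\tau\wedge t)=V(\tau\wedge t)-V(\tau)+V\big((\hat\tau\wedge t)\vee\tau\big)\leq V(\hat\tau).
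\]
Thus $\hat\tau\in\mathcal O$, so $C(\hat\tau)\leq C(\tau)$. Since $B(\hat\tau)\geq B(\tau)$, we get $V(\hat\tau)\leq V(\tau)$, which is \eqref{O2}.

\emph{Step 3: conclusion.} By Step 2, Lemma \ref{lem:postpone} applies to the schedule $\sigma$ of Step 1. It gives $\tau^*=S^*\vee\sigma\in\mathcal O$ with $V(\tau^*)=V^{NI}$. As $C$ is nondecreasing, $C(\tau^*)=C^*$. By Step 2 and Lemma \ref{lem:obed}, $\tau^*$ is implemented by its direct policy.

Every implementable schedule has $C\leq C^*$ and $V\geq V^{NI}$, and $\tau^*$ attains both bounds. Since $\gamma>0$ and $\pi>0$, parts (a) and (b) follow from \eqref{eq:surplus}.

For (c), if an optimal $\tau$ satisfies $\tau\geq\bar\tau$, then $\bar\tau=\tau\wedge\theta\in\mathcal O$. Conversely, if $\bar\tau\in\mathcal O$, then it attains $C^*$ and can serve as $\sigma$.
\end{proof}

\end{document}
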